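\documentclass{amsproc}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\SR}{\mathscr{R}}
\newcommand{\SD}{\mathscr{D}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\CS}{\mathscr{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\nd}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Complete Non-vanishing at $2$-adic Special Points]{On the Complete Non-vanishing of Modular $L$-functions at $2$-adic Special Points}
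\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The special Hecke--Maass $L$-values $L(1/2+\ri t_f,f)$ have a counterpart at each prime $p$: the central values of newforms of level $p^n$ with primitive nebentypus. We settle the non-vanishing problem for this unitary family in weight two at $p=2$. For every primitive character $\chi$ modulo $2^n$ and every newform $f\in S_2(2^n,\chi)$, we prove that $L(1/2,f)\neq0$, by computing the $2$-adic valuation of the central period exactly. Consequently, the Jacobian $J_1(2^n)$ has a quotient of Mordell--Weil rank zero that accounts asymptotically for $8/9$ of its dimension. The results are unconditional.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Definitions}

Let $n\geqslant4$ and let $\chi$ be an even primitive character modulo $N=2^n$. The space $S_2(N,\chi)$ of cusp forms of weight two, level $N$ and nebentypus $\chi$ has a basis $\SB(\chi)$ of newforms
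\[
f(z)=\sum_{m=1}^{\infty}a_f(m)\exp(2\pi\ri mz).
\]
Set $Q=N/8$. By the dimension formula \cite{CO}, the set $\SB(\chi)$ has $Q-1$ elements. (For odd $\chi$, or for $n\leqslant3$, the space is zero.) We normalize the $L$-function by
\[
L(s,f)=\sum_{m=1}^{\infty}\frac{a_f(m)}{m^{s+1/2}},
\]
so that its central point is $s=1/2$.

\subsection{Non-vanishing Results}

Our starting point is the work of Qi \cite{Qi} on the values $L(1/2+\ri t_f,f)$, where $f$ is a Hecke--Maass form for $\mathrm{SL}_2(\BZ)$ of eigenvalue $1/4+t_f^2$. Interest in such special points goes back to Phillips and Sarnak \cite{PhS} and Luo \cite{Luo}. Qi obtains the non-vanishing proportion $2/\pi^2$. On the generalized Riemann hypothesis he obtains $1/2$, from a density theorem that shows the family to be unitary. For a unitary family the expected proportion is $100\%$.

The special value is the central value of the twist of $f$ by $|\det|^{\ri t_f}$. At the real place, this twist is induced from one character of bounded conductor and one of conductor about $t_f$. Hence there are about $T^2$ such $L$-functions of conductor up to $T$. If the same local condition is imposed at a prime $p$, with one character unramified and the other of conductor $N=p^n$, one obtains the newforms of level $N$ with primitive nebentypus. In fixed weight, there are again about $N^2$ of them. This is the sense in which we speak of $p$-adic special points.

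The known results for these forms resemble those of \cite{Qi}. For $\Gamma_1(p)$ in fixed weight, Djankovi\'c \cite{Dj} obtained the proportion $1/3$ by mollification (see also \cite{Recent}), and Paul \cite{Paul} obtained $5/8$ on the generalized Riemann hypothesis. Our main theorem says that in the $2$-adic tower there is no vanishing at all.

\begin{thm}\label{thm: main}
For every $n\geqslant4$, every even primitive character $\chi$ modulo $2^n$, and every $f\in\SB(\chi)$, we have
\[
L(1/2,f)\neq0 .
\]
\end{thm}

This is the analogue for $\SB(\chi)$ of Chowla's conjecture on Dirichlet $L$-functions. Together with a theorem of Kato, it has the following consequence.

\begin{cor}\label{cor: rank}
As $n\to\infty$, a proportion at least $8/9-o(1)$ of all the newforms in $S_2(\Gamma_1(2^n))$ have non-zero central value. Moreover, $J_1(2^n)$ has a quotient $A_n$ over $\BQ$ such that $A_n(\BQ)$ is finite and
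\[
\dim A_n=\sum_{m=4}^{n}(n-m+1)\,2^{m-3}(2^{m-3}-1)=\Big(\frac89+o(1)\Big)\dim J_1(2^n).
\]
\end{cor}

Results of comparable strength are known in two other settings. For twists of a fixed form by characters of $p$-power conductor, Rohrlich \cite{Ro} proved non-vanishing with finitely many exceptions. For eigenforms of level one and weight divisible by four, non-vanishing without exception was proved very recently (see Jin \cite{Jin} and also \cite{Prop}). The first family consists of twists of one form, and the second is self-dual. The forms in $\SB(\chi)$ are neither, and we know of no earlier result of density one for them, even on the Riemann hypothesis.

\begin{remark}
Our method is $2$-adic. It gives nothing new for Maass forms, and we do not treat odd primes, other weights, or an auxiliary odd level.
\end{remark}

\subsection{Valuations of the Central Periods}

Theorem \ref{thm: main} will be deduced from an exact formula. Fix an isomorphism $\BC\cong\BC_2$, and let $v$ be the valuation with $v(2)=1$. For a positive integer $i$ with $s=s(i)$ non-zero binary digits, write
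\[
i=2^{a_0}+2^{a_1}+\dots+2^{a_{s-1}},\qquad a_0>a_1>\dots>a_{s-1},
\]
and define
\begin{equation}\label{eq: digits}
e(i)=2^{a_{s-1}},\qquad \sigma(i)=\sum_{l}(a_l+1)2^{a_l},\qquad D(i)=\sum_l l\,2^{a_l}.
\end{equation}

\begin{thm}\label{thm: valuation}
There are Laurent series $\lambda_i(w)$ and $B_i(w)$ {\rm(}$i\geqslant1${\rm)} with coefficients in $\BZ_2$, convergent for $0<v(w)\leqslant1$, with the following property. Let $\chi$ and $Q$ be as above, and set $w_\chi=\chi(5)-1$. Then $\SB(\chi)=\{f_1,\dots,f_{Q-1}\}$, where
\[
a_{f_i}(2)=\lambda_i(w_\chi),\qquad L(1/2,f_i)=\Omega_{f_i}B_i(w_\chi),
\]
for certain periods $\Omega_{f_i}\neq0$. Moreover, $v(\lambda_i(w_\chi))=i/Q$ and
\begin{equation}\label{eq: main}
v(B_i(w_\chi))=1+\frac{i+\sigma(i)+D(i)-e(i)}{Q}\qquad(0<i<Q).
\end{equation}
\end{thm}

The proof is an induction on $i$ with two alternating steps. At a fixed level, the Atkin--Lehner involution exchanges $i$ and $Q-i$, and so relates the valuations of $B_i$ and $B_{Q-i}$. For a fixed $i$, we then pass from one level to all higher levels. This second step requires the valuation to be small, which is not true of $B_i$ itself. We show that it becomes true once $B_i$ is divided by an explicit polynomial, whose roots are zeros forced on $B_i$ at classical weights.

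The statement on the slopes $v(a_{f_i}(2))$ is due to Buzzard and Kilford \cite{BK}; we reprove it in the form that we need. We use the overconvergent modular symbols of Stevens (see \cite{PoS}), and Lemma \ref{lem: Mahler} refines an estimate of Liu, Wan, and Xiao \cite{LWX}. The alternation between families and the Atkin--Lehner involution is modelled on the `ping pong' of Newton and Thorne \cite{NT}. Division by forced zeros appears in Pollack's work \cite{Po}, and our polynomials resemble the ghost coefficients of Bergdall and Pollack \cite{BP}. The proof of Theorem \ref{thm: valuation} quotes only classical facts on newforms.

\subsection*{Notation}

The letters $Q$ and $R$ always denote powers of $2$, possibly $1$. We put $s(0)=\sigma(0)=0$, and recall that $v(m!)=m-s(m)$. We write $\Delta F(z)=F(z+1)-F(z)$ and $m_+=\max\{m,0\}$. Finally, $\Lambda=\BZ_2[[w]]$ and $q=1+w$.

\section{A Ring of Laurent Series}

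Let $\SR$ be the ring of series $A=\sum_{j\in\BZ}a_jw^j$ with $a_j\in\BZ_2$ and $v(a_j)+j\to\infty$ as $j\to-\infty$. It is complete for the Gauss valuation
\[
\nu(A)=\min_j\,(v(a_j)+j),
\]
and $\SR/2\SR=\mathbf{F}_2((w))$. If $\SR^\circ=\{\nu\geqslant0\}$, then $w^m\SR^\circ=\{\nu\geqslant m\}$. We write $A\sim B$ if $\nu(A-B)>\nu(B)$. This relation is compatible with products and quotients.

Every $A\in\SR$ converges at each $w_0\in\BC_2$ with $0<v(w_0)\leqslant1$, and
\begin{equation}\label{eq: evaluation}
v(A(w_0))\geqslant\nu(A)\,v(w_0).
\end{equation}
For a primitive $2Q$-th root of unity $\zeta$ we have $v(\zeta-1)=1/Q$. Define
\[
\ord_QA=Q\,v(A(\zeta-1)).
\]
By Galois conjugation, this does not depend on $\zeta$. By \eqref{eq: evaluation}, $\ord_QA\geqslant\nu(A)$. In particular, $A\sim w^m$ implies $\ord_QA=m$.

\begin{lem}\label{lem: persist}
If $\nu(A)\geqslant m$ and $\ord_QA<m+Q-1$, then $\ord_{R}A=\ord_QA$ for all $R\geqslant Q$.
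\end{lem}

\begin{proof}
For $R\geqslant Q$, the number $\ord_R(a_jw^j)=Rv(a_j)+j$ equals $j$ if $a_j$ is odd, and is at least $m+Q-1$ if $a_j$ is even. By the hypothesis, the least $j$ with $a_j$ odd must therefore exist and be less than $m+Q-1$. This term strictly dominates all the others for every $R\geqslant Q$.
\end{proof}

\begin{lem}\label{lem: divide}
If $A\in\SR$ vanishes at the roots of an Eisenstein polynomial $P\in\BZ_2[w]$, then $A/P\in\SR$.
\end{lem}

\begin{proof}
The quotient is analytic on $1/2\leqslant|w|<1$, with coefficients in $\BQ_2$. For $\rho$ close to $1$, its Gauss norm on $|w|=\rho$ is at most $\rho^{\nu(A)-\deg P}$. On letting $\rho\to1$ we see that its coefficients lie in $\BZ_2$.
\end{proof}

For $k\geqslant0$, consider the Eisenstein polynomial
\[
P_{k,R}(w)=(1+w)^R+5^{kR}.
\]
Its roots are given by $q=5^k\zeta$, with $\zeta$ a primitive $2R$-th root of unity. Thus distinct $P_{k,R}$ have no common root. For $i\geqslant0$, define
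\[
G_i=\prod_{(k+1)R\,\leqslant\, i}P_{k,R}.
\]
There are $\lfloor i/R\rfloor$ factors for each $R$, and $\sum_RR\lfloor i/R\rfloor=\sigma(i)$. Moreover, $P_{k,1}\sim w+2$, while $P_{k,R}\sim2$ for $R\geqslant2$, and $\ord_QP_{k,R}=R$ for $Q>R$. Hence
\begin{equation}\label{eq: G}
G_i\sim2^{i-s(i)}(w+2)^i,\qquad \nu(G_i)=2i-s(i)=v((2i+1)!),
\end{equation}
\begin{equation}\label{eq: ord G}
\ord_QG_i=\sigma(i)\qquad(Q>i).
\end{equation}

\begin{lem}\label{lem: digits}
Let $i,j\geqslant1$ with $i+j=Q=2^{h-1}$, and put $e=e(i)=e(j)$. Then $D(j)<Q$, and
\begin{align}
\sigma(j)-\sigma(j-1)&=2e-1,\label{eq: dig1}\\
\sigma(i)+\sigma(j)&=(h-2)Q+2e,\label{eq: dig2}\\
\sigma(j)+D(j)-e&=D(i)-i+(h-1)j.\label{eq: dig3}
\end{align}
\end{lem}

\begin{proof}
The exponents of $j$ satisfy $a_l\leqslant h-2-l$, so $D(j)<\sum_{l\geqslant0}l\,2^{h-2-l}=Q$. The left side of \eqref{eq: dig1} is $\sum_{R\mid j}R$. For $R<Q$, the number $R\lfloor i/R\rfloor+R\lfloor j/R\rfloor$ is $Q$ if $R\leqslant e$ and $Q-R$ otherwise. Summing over $R$ gives \eqref{eq: dig2}.

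Next, put $S(i)=\sum_{m<i}s(m)=\sum_l(l+a_l/2)2^{a_l}$, so that $2D(i)=2S(i)-\sigma(i)+i$. Since $s(m)+s(Q-1-m)=h-1$, we have $2S(j)-2S(i)=(h-1)(j-i)$. Therefore
\[
2D(j)-2D(i)=h(j-i)+\sigma(i)-\sigma(j).
\]
Eliminating $\sigma(i)$ by \eqref{eq: dig2} gives \eqref{eq: dig3}.
\end{proof}

\section{Analysis for Measures on $\BZ_2$}

We identify the $\Lambda$-valued measures on $\BZ_2$ with $\Lambda[[X]]$, so that the Dirac mass at $z$ is $t^z$, where $t=1+X$. We write $\mu(t)$ for a measure viewed as a function of $t$, and $\langle\mu,F\rangle$ for the integral of a function $F$. Thus $\langle X^m,F\rangle=\Delta^mF(0)$. We shall use the ideals
\[
\fM=(2,w,X),\qquad\fN=(2,w,X^2).
\]

Let $\SP$ be the set of power series $\varphi(z)=\sum_jc_jz^j$ over $\BZ_2$ with $v(c_j)\geqslant j-1$.

\begin{lem}\label{lem: Mahler}
Let $I=\fM$ or $\fN$. For $a,b\in1+I$ and $\varphi,\psi\in\SP$, we have
\[
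\Delta^m(a^{\varphi}b^{\psi})(0)\equiv\big(\varphi'(0)(a-1)+\psi'(0)(b-1)\big)^m\pmod{I^{m+1}}.
\]
\end{lem}

\begin{proof}
Say that $F:\BZ_2\to\BZ_2$ is of type $j\geqslant1$ if $2^{k+j-1}$ divides $\Delta^kF$ for all $k\geqslant0$. We claim that $\Delta^m(a^F-1)$ then takes values in $I^{m+j}$. For $m=0$ this holds because $2\in I$, so that $a^{2^{j-1}}\in1+I^j$. For the step from $m$ to $m+1$, note that
\[
\Delta a^F=a^F(a^{\Delta F}-1),
\]
where $\Delta F$ is of type $j+1$, and apply the Leibniz rule for $\Delta^m$.

Now write $\varphi(z)=c_0+c_1z+F(z)$. As $\Delta^kz^j$ is divisible by $k!$ and vanishes for $j<k$, we have
\[
v(\Delta^kF)\geqslant\max\{k,2\}-1+v(k!)\geqslant k.
\]
So $F$ is of type $1$, and the same holds for the non-linear part of $\psi$. By the claim and the Leibniz rule, we may replace $\varphi$ and $\psi$ by their linear parts. The left side then equals $a^{\varphi(0)}b^{\psi(0)}(a^{\varphi'(0)}b^{\psi'(0)}-1)^m$, and the lemma follows.
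\end{proof}

For $d\in\BZ_2^\times$ write $d=\pm5^{\ind d}$, and put $\kappa(d)=q^{\ind d}$. Let $\Sigma$ be the monoid of non-singular integer matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $4\mid c$ and $d$ odd. It acts on functions and on measures by
\[
(F|\gamma)(z)=\kappa(cz+d)F(\gamma z),\qquad\langle\gamma\mu,F\rangle=\langle\mu,F|\gamma\rangle.
\]
Both $\gamma z$ and $\ind(cz+d)$ lie in $\SP$. Hence $\gamma\fM^m\subset\fM^m$, by Lemma \ref{lem: Mahler} applied to $t$ and $q$.

Let $\SD$ be the ring of series $\mu=\sum_{m\geqslant0}A_mX^m$ with $A_m\in\SR$ and $\nu(A_m)+m\to\infty$. We set $\nu(\mu)=\min(\nu(A_m)+m)$ and use $\sim$ as before. On $\Lambda[[X]]$ the valuation $\nu$ is the $\fM$-adic order, and $\SD$ is the completion of $\Lambda[[X]][1/w]$. So the action of $\Sigma$ extends $\SR$-linearly to $\SD$, and it does not decrease $\nu$.

For $u\in\BZ$, put $\gamma_u=\left(\begin{smallmatrix}1&0\\-4u&1\end{smallmatrix}\right)$. For $\mu\in\SD$, we define $\langle\mu,\kappa(1-4uz)\rangle$ to be the value of $\gamma_u\mu$ at $t=1$, and we set
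\[
K_m(\mu)=\Delta_u^m\langle\mu,\kappa(1-4uz)\rangle\big|_{u=0}\in\SR .
\]

\begin{lem}\label{lem: kernel}
We have $\nu(K_m(\mu))\geqslant\nu(\mu)+v(m!)$.
\end{lem}

\begin{proof}
It suffices to treat $\mu=X^l$, for which
\[
K_m(X^l)=\Delta_u^m\Delta_z^l\,\kappa(1-4uz)\big|_{u=z=0}\in\Lambda.
\]
Specialize $w$ to a point with $v(w)>1$. Then $\rho=\log q/\log5$ has $v(2\rho)>0$, and
\[
\kappa(1-4uz)=\sum_{j\geqslant0}\ \prod_{r=0}^{j-1}(2r-2\rho)\cdot u^j\cdot\frac{(2z)^j}{j!}.
\]
The product is integral, and $\Delta^mu^j$ is divisible by $m!$. The value of $\Delta^l\big((2z)^j/j!\big)$ at $0$ is the coefficient of $y^j$ in $(\exp(2y)-1)^l\in2^l\BZ_2[[y]]$. Thus $K_m(X^l)$ has valuation at least $l+v(m!)$ throughout the disc $v(w)>1$. Now let $v(w)\to1$.
\end{proof}

\section{Families of Modular Symbols}

\subsection{Setup}

Let $\Gamma=(\Sigma\cap\mathrm{GL}_2(\BZ))/\{\pm1\}$. This group has covolume $\pi$, so it is generated by the reflections
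\[
r_1z=-z,\qquad r_2z=1-z,\qquad r_3z=\frac z{4z-1}
\]
in the sides of the ideal triangle with vertices $0,1/2,\infty$.

Let $M$ be a $\Sigma$-module on which $-1$ acts trivially. A \emph{symbol} with values in $M$ is a map $\Phi:\mathbf{P}^1(\BQ)^2\to M$ such that
\[
\Phi(a,b)+\Phi(b,c)=\Phi(a,c),\qquad\Phi(\gamma a,\gamma b)=\gamma\Phi(a,b)\quad(\gamma\in\Gamma).
\]
The translates of the triangle form a simply connected complex with vertex set $\mathbf{P}^1(\BQ)$, and the stabilizer of each side is generated by the reflection in it. Hence a symbol is the same thing as a triple
\[
\mu=\Phi(0,1/2),\qquad\mu'=\Phi(0,\infty),\qquad\mu''=\Phi(1/2,\infty),
\]
subject to
\begin{equation}\label{eq: triple}
r_3\mu=\mu,\qquad r_1\mu'=\mu',\qquad r_2\mu''=\mu'',\qquad\mu=\mu'-\mu''.
\end{equation}

Put $\beta_j=\left(\begin{smallmatrix}2&j\\0&1\end{smallmatrix}\right)$ and $\beta=\beta_0$. The Hecke operator $U$ is defined by
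\[
(U\Phi)(a,b)=\sum_{j\,(\mathrm{mod}\,2)}\beta_j\Phi\Big(\frac{a-j}2,\frac{b-j}2\Big).
\]
We choose $j=0,-1$. Since $\Phi(0,1/4)=r_3\mu'=\mu+r_3\mu''$, $\Phi(1/2,3/4)=r_2r_3\mu''$, and $\beta_{-1}r_2=r_2\beta$, we obtain
\begin{align}
(U\Phi)(0,\infty)&=\beta\mu'+\beta_{-1}\mu'',\label{eq: U1}\\
(U\Phi)(0,1/2)&=\beta\mu+(\beta+r_2\beta)r_3\mu''.\label{eq: U2}
\end{align}

Now let $M=\SD$. Here $r_1\mu(t)=\mu(1/t)$ and $r_2\mu(t)=t\mu(1/t)$. For a given $r_3$-invariant $\mu$, the system \eqref{eq: triple} therefore has the unique solution
\[
\mu''(t)=\frac{t(\mu(1/t)-\mu(t))}{t-1},\qquad\mu'=\mu+\mu''.
\]
This formula sends $X^m$ to $tX^{m-1}((-t)^{-m}-1)\in\fM^m$, so that
\begin{equation}\label{eq: no loss}
\nu(\mu'')\geqslant\nu(\mu).
\end{equation}
We may thus identify the symbols with the $r_3$-invariant elements of $\SD$, and write $U\mu$ for the right side of \eqref{eq: U2}.

\subsection{The Matrix of $U$}

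We introduce the coordinate
\[
x=\ind(1-4z),\qquad z=(1-5^x)/4.
\]
Both maps lie in $\SP$ and have odd linear coefficient. Let $\theta$ be the push-forward of measures under $x\mapsto z$. By Lemma \ref{lem: Mahler}, it extends to an automorphism of the $\SR$-module $\SD$, with $\theta\mu\sim\mu$ for $\mu\neq0$.

As $1-4r_3z=1/(1-4z)$, the operator $\theta^{-1}r_3\theta$ is the substitution $t\mapsto q/t$. Put
\[
Y=\frac{(t-1)(t-q)}t\sim X^2+wX.
\]
By Weierstrass division, $\Lambda[[X]]=\Lambda[[Y]]\oplus X\Lambda[[Y]]$. So the invariants of $t\mapsto q/t$ in $\Lambda[[X]]$ form the ring $\Lambda[[Y]]$. Let $\fn=(2,w,Y)$ be its maximal ideal.

\begin{lem}\label{lem: matrix}
We have $\theta^{-1}U\theta\,Y^m\equiv(Y^2+wY)^m\pmod{\fn^{2m+1}}$.
\end{lem}

\begin{proof}
The operators $\theta^{-1}\beta$ and $\theta^{-1}r_2\beta$ are the push-forwards under $z\mapsto\ind(1-8z)$ and $z\mapsto\ind(8z-3)$. Each of these maps has the form $c+2\varphi(z)$, with $\varphi\in\SP$ and $\varphi'(0)$ odd. By Lemma \ref{lem: Mahler} with $I=\fN$ and $a=t^2$, the corresponding operator sends $X^l$ to $t^c(t^2-1)^l$ modulo $\fN^{l+1}$. Since $t^2-1\equiv Y\pmod{\fM\fN}$, this is $Y^l$ modulo $\fM\fN^l$.

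It follows that on $\fM^k$ both operators agree, modulo $\fM\fN^k$, with the substitution $X\mapsto Y$. In particular, their sum maps $\fM^k$ into $\fM\fN^k$. We apply this in \eqref{eq: U2} with $k=2m$ and $\mu=\theta Y^m\sim(X^2+wX)^m$. Note that $r_3\mu''\in\fM^{2m}$ by \eqref{eq: no loss}. The result is the stated congruence modulo $\fM\fN^{2m}$. Both sides lie in $\Lambda[[Y]]$, and
\[
\fM\fN^{2m}=\fn^{2m}\fM=\fn^{2m+1}\oplus X\fn^{2m},
\]
so the congruence holds modulo $\fn^{2m+1}$.
\end{proof}

\subsection{The Eigensymbols}

\begin{lem}\label{lem: eigen}
For each $i\geqslant0$ there are $\lambda_i\in\SR$ and a $\SD$-valued symbol $\Phi_i$, with triple $(\mu_i,\mu_i',\mu_i'')$, such that
\[
U\Phi_i=\lambda_i\Phi_i,\qquad\lambda_i\sim w^i,\qquad\mu_i\sim(X^2+wX)^i.
\]
Moreover, $\lambda_0=1$.
\end{lem}

\begin{proof}
For $i=0$ take $\mu_0=1$, so that $\mu_0''=0$ and $U\mu_0=\mu_0$. In general, Lemma \ref{lem: matrix} says that
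\[
\theta^{-1}U\theta\,Y^m=\sum_{j\geqslant0}w^{2m-j}b_{jm}Y^j,\qquad b_{jm}\equiv\binom m{j-m}\pmod{w\SR^\circ}.
\]
Thus $(b_{jm})$ is lower unitriangular modulo $w$. We look for a solution of the form
\[
\lambda_i=w^i\eta,\qquad\theta^{-1}\mu_i=\sum_{m\leqslant i}w^{2(i-m)}\xi_mY^m+\sum_{m>i}w^{i-m}\xi_mY^m,
\]
with $\eta,\xi_m\in\SR^\circ$ and $\xi_i=1$. Such a series converges in $\SD$. On comparing the coefficients of $Y^j$, the eigenvalue equation becomes
\[
\sum_{m\geqslant0}w^{(m-i)_+}b_{jm}\xi_m=w^{(i-j)_+}\eta\,\xi_j\qquad(j\geqslant0).
\]
Modulo $w$, this is solved by $\xi_m=0$ for $m<i$, $\eta=1$, and $\xi_m=b_{mi}$ for $m>i$. Order the unknowns as $\xi_0,\dots,\xi_{i-1},\eta,\xi_{i+1},\dots$. Then the Jacobian at this solution is lower triangular modulo $w$, with diagonal entries $\pm1$. So the solution lifts successively modulo $w^2,w^3,\dots$, and hence to $\SR^\circ$. As $\xi_m\in w\SR^\circ$ for $m<i$, we have $\theta^{-1}\mu_i\sim Y^i$.
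\end{proof}

\subsection{The Periods}

For $i\geqslant1$, we define three elements of $\SR$:
\[
B_i=\mu_i'(1),\qquad E_i=\frac{\mu_i(1)-\mu_i(-1)}2,\qquad g_i=K_{2i-1}(\mu_i'').
\]
The first is the central period, and the last will control the Atkin--Lehner involution. By Lemmas \ref{lem: eigen} and \ref{lem: kernel}, along with \eqref{eq: no loss} and \eqref{eq: G},
\begin{equation}\label{eq: E g}
E_i\sim2^{i-1}(w+2)^i,\qquad\nu(g_i)\geqslant2i+\nu(G_{i-1}).
\end{equation}

\begin{lem}\label{lem: C}
There is $C_i\in\SR$, with $\nu(C_i)=2i-2$, such that
\[
B_i=2\lambda_iC_i,\qquad E_i=(\lambda_i-1)(2-\lambda_i)C_i.
\]
\end{lem}

\begin{proof}
By \eqref{eq: U1},
\[
\lambda_i\mu_i'(t)=\mu_i'(t^2)+t^{-1}\mu_i''(t^2).
\]
At $t=1$ this gives $\mu_i''(1)=(\lambda_i-1)B_i$, and hence $\mu_i(1)=(2-\lambda_i)B_i$. The $r_2$-invariance of $\mu_i''$ forces $\mu_i''(-1)=0$, so at $t=-1$ we get $\lambda_i\mu_i(-1)=(2-\lambda_i)B_i$. Therefore
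\[
2\lambda_iE_i=(\lambda_i-1)(2-\lambda_i)B_i.
\]
Both $\lambda_i$ and $\lambda_i-1$ are units of $\SR$. Reducing modulo $2$, we find that $B_i\in2\SR$, and we may put $C_i=B_i/(2\lambda_i)$. The value of $\nu(C_i)$ follows from \eqref{eq: E g}, since $\nu(\lambda_i-1)=0$ and $\nu(2-\lambda_i)=1$.
\end{proof}

\section{Zeros at the Classical Weights}\label{sec: zeros}

In this section, we specialize $w$ to a root $w_0=5^k\zeta_0-1$ of $P_{k,R}$, and we put $d=(k+1)R$. Then $v(w_0)=1/R$ and $\kappa(y)=y^k\psi(y)$, where $\psi$ is the character modulo $8R$ with $\psi(5)=\zeta_0$ and $\psi(-1)=(-1)^k$. Note that $\psi(1+4R)=\zeta_0^R=-1$.

Let $V$ be the space of functions $\BZ_2\to\BC_2$ that are polynomials of degree at most $k$ on each class modulo $2R$. It has dimension $2d$ and is stable under $\Sigma$. A basis is given by the functions $z^j\zeta^z$ with $0\leqslant j\leqslant k$ and $\zeta^{2R}=1$.

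By \eqref{eq: evaluation}, each $\mu\in\SD$ specializes to a series that converges on the disc $v(X)\geqslant1/R$. This disc contains every $\zeta-1$ with $\zeta^{2R}=1$, so we may put
\[
\langle\mu,z^j\zeta^z\rangle=\big((t\,\nd/\nd t)^j\mu\big)(\zeta).
\]
This defines a continuous map
\[
\SD\longrightarrow V^*=\BC_2[t]/(t^{2R}-1)^{k+1}.
\]
It is $\Sigma$-equivariant on measures, and hence on $\SD$ by density.

Let $\CS$ be the space of symbols with values in $V^*$, and let $\CS_0$ be the subspace defined by $\Phi(0,1/2)=0$.

\begin{lem}\label{lem: classical}
We have $\dim\CS_0\leqslant1$, and $U$ acts on $\CS_0$ by $2^{k+1}$. The images of $\Phi_0,\dots,\Phi_{d-1}$ form a basis of $\CS/\CS_0$. The image of $\Phi_i$ lies in $\CS_0$ if $i=d$, and it is zero if $i>d$.
\end{lem}

\begin{proof}
For a symbol in $\CS_0$, the element $\mu'=\mu''$ is fixed by the translation $r_2r_1$, which acts on $V^*$ as multiplication by $t$. The fixed space of this translation is a line. It is spanned by the functional $\tau$ that adds up the coefficients of $z^k$ over the $2R$ residue classes. So $\dim\CS_0\leqslant1$.

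We claim that $\beta r_3\tau=0$. Let $F\in V$. On the class of $a$ modulo $2R$,
\[
(F|\beta r_3)(z)=\psi(4a-1)\,(4z-1)^kF_a\Big(\frac{2z}{4z-1}\Big),
\]
where $F_a$ is the polynomial that represents $F$ on the class of $2a/(4a-1)$. Replacing $a$ by $a+R$ preserves $F_a$ and changes the sign of $\psi(4a-1)$. The terms of $\tau$ thus cancel in pairs, as claimed. By \eqref{eq: U2}, $U$ preserves $\CS_0$. On testing \eqref{eq: U1} against $z^k$, we find that its eigenvalue there is $2^{k+1}$.

The map $z\mapsto x$ is an isometry of $\BZ_2$, so the functions $\zeta^x(1-4z)^j$ form another basis of $V$. The involution $r_3$ permutes this basis by $(\zeta,j)\mapsto(\zeta_0/\zeta,k-j)$. It has no fixed point, because $\zeta_0$ is not the square of a $2R$-th root of unity. Hence
\[
\dim\CS/\CS_0\leqslant\dim(V^*)^{r_3}=d.
\]

Finally, put $X=w_0\xi$. By Lemma \ref{lem: eigen} and \eqref{eq: evaluation}, the series $w_0^{-2i}\mu_i$ is integral in $\xi$, and
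\begin{equation}\label{eq: reduction}
w_0^{-2i}\mu_i\equiv(\xi^2+\xi)^i\pmod{w_0}.
\end{equation}
So $\mu_i$ has exactly $2i$ zeros in the disc. For $i<d$ it is therefore not divisible by $(t^{2R}-1)^{k+1}$, and $\Phi_i$ has non-zero image in $\CS/\CS_0$. The eigenvalues $\lambda_i(w_0)$ have the distinct valuations $i/R$, while $v(2^{k+1})=d/R$. The remaining assertions follow.
\end{proof}

\begin{coro}\label{cor: zeros}
For $i\geqslant1$, the following statements hold in $\SR$.
\begin{enumerate}
\item[{\rm(i)}] $G_{i-1}$ divides $g_i$, and $\nu(g_i/G_{i-1})\geqslant2i$.
\item[{\rm(ii)}] $G_i$ divides $E_i$. If $s(i)=1$, then $E_i/G_i\sim1$.
\item[{\rm(iii)}] If $s(i)\geqslant2$, then $G_i$ divides $C_i$, and $\nu(C_i/G_i)=s(i)-2\geqslant0$.
\end{enumerate}
\end{coro}

\begin{proof}
The functions $1$, $(-1)^z$, and $\kappa(1-4uz)$ lie in $V$. So Lemma \ref{lem: classical} shows that $g_i(w_0)=0$ if $d\leqslant i-1$, and that $E_i(w_0)=0$ if $d\leqslant i$. If $s(i)\geqslant2$, then $v(\lambda_i(w_0))=i/R$ is neither $0$ nor $1$, so by Lemma \ref{lem: C} the vanishing of $E_i(w_0)$ implies that of $C_i(w_0)$. The divisibilities now follow from Lemma \ref{lem: divide}. The other statements follow from \eqref{eq: G}, \eqref{eq: E g}, and Lemma \ref{lem: C}.
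\end{proof}

\section{The Atkin--Lehner Involution}

Let $\chi$ be even and primitive modulo $N=8Q$, with $Q\geqslant2$. Then $w_\chi$ is a root of $P_{0,Q}$. We use the notation of \S\ref{sec: zeros} with $k=0$, $R=Q$, and $\kappa=\chi$. Thus $V$ is the space of functions on $\BZ/2Q\BZ$.

We need two classical facts on $f\in\SB(\chi)$ (see \cite[Theorems 4.6.15, 4.6.17]{Mi}). First, the complex absolute value of $a_f(2)$ is $\sqrt2$. Second, $z^{-2}f(-1/Nz)$ is a non-zero multiple of the newform $\bar f\in\SB(\bar\chi)$ with the conjugate coefficients. In particular,
\begin{equation}\label{eq: AL}
a_f(2)\,a_{\bar f}(2)=2.
\end{equation}

\subsection{Newforms as Specializations}

Define
\[
\phi_f(a,b)=\int_a^bf(z)\,\nd z+\int_{-a}^{-b}f(z)\,\nd z.
\]
The linear map $f\mapsto\phi_f$ is injective, since a non-zero harmonic differential on $X_1(N)$ has a non-zero period. Moreover,
\begin{equation}\label{eq: Mellin}
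\phi_f(0,\infty)=\frac{\ri}{\pi}L(1/2,f).
\end{equation}
Let $\phi_i^\chi(a,b)$ be the value of $\langle\Phi_i(a,b),1\rangle$ at $w_\chi$, so that $\phi_i^\chi(0,\infty)=B_i(w_\chi)$.

\begin{lem}\label{lem: newforms}
We may write $\SB(\chi)=\{f_1,\dots,f_{Q-1}\}$ in such a way that $a_{f_i}(2)=\lambda_i(w_\chi)$ and $\phi_{f_i}$ is a non-zero multiple of $\phi_i^\chi$.
\end{lem}

\begin{proof}
The functions $1|\gamma_u=\chi(1-4uz)$, for $u$ modulo $2Q$, form a basis of $V$. Indeed, for $u\not\equiv u'$, the change of variable $y=z/(1-4u'z)$ gives
\[
\sum_{z\,(\mathrm{mod}\,2Q)}\chi(1-4uz)\bar\chi(1-4u'z)=\sum_{y\,(\mathrm{mod}\,2Q)}\chi(1+4(u'-u)y)=0,
\]
as $\chi$ is primitive. The $\gamma_u$ also represent the cosets in $\Gamma$ of the subgroup $\Gamma_N$ defined by $N\mid c$. So $V$ is induced from the line of constants, on which $\Gamma_N$ acts by $\chi(d)$. By Frobenius reciprocity, $\Phi\mapsto\langle\Phi,1\rangle$ identifies $\CS$ with the space of additive maps $\phi$ such that $\phi(\gamma a,\gamma b)=\chi(d)\phi(a,b)$ for $\gamma\in\Gamma_N$. Since $1|\beta_j=1$, this identification respects $U$.

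The map $\phi_f$ belongs to this space, and it is an eigenvector of $U$ with eigenvalue $a_f(2)\neq1,2$. By Lemma \ref{lem: classical}, it is proportional to some $\phi_i^\chi$ with $0<i<Q$. The $Q-1$ newforms give linearly independent $\phi_f$, so every such $i$ occurs exactly once.
\end{proof}

\subsection{The Reflection Formulae}

\begin{lem}\label{lem: twin}
Let $i,j\geqslant1$ with $i+j=Q=2^{h-1}$. Then
\begin{align}
\ord_Qg_i+\ord_Qg_j&=hQ,\label{eq: twin g}\\
\ord_QC_j&=\ord_QC_i+i+(h-1)j-\ord_Qg_i.\label{eq: twin C}
\end{align}
\end{lem}

\begin{proof}
In this proof, objects with index $i$ are specialized at $w_\chi$, and those with index $j$ at $w_{\bar\chi}$. By \eqref{eq: AL}, the conjugate of $f_i\in\SB(\chi)$ has index $j$ in $\SB(\bar\chi)$. So there is $c\neq0$ such that
\begin{equation}\label{eq: c}
\phi_j^{\bar\chi}(a,b)=c\,\phi_i^\chi\Big(\frac1{Na},\frac1{Nb}\Big).
\end{equation}
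In particular, $B_j=-cB_i$. Our task is to find $v(c)$.

Let $\mathbf{1}_u$ be the indicator function of $u+2Q\BZ_2$. From $U^h\Phi_j=\lambda_j^h\Phi_j$ we get
\[
\lambda_j^h\,\langle\Phi_j(a,b),\mathbf{1}_u\rangle=\phi_j^{\bar\chi}\Big(\frac{a-u}{2Q},\frac{b-u}{2Q}\Big).
\]
We insert \eqref{eq: c}, and note that
\[
\frac{2Q}{N(a-u)}=\frac1{4(a-u)}=\gamma_u\Big(\frac1{4a}\Big).
\]
For $(a,b)=(0,1/2)$ the result is
\[
\lambda_j^h\,\langle\mu_j,\mathbf{1}_u\rangle=c\,\langle\gamma_u\Phi_i(\infty,1/2),1\rangle=-c\,\langle\mu_i'',\kappa(1-4uz)\rangle.
\]
On applying $\Delta_u^{2i-1}$ at $u=0$, we obtain
\[
\lambda_j^h\,\varepsilon=-c\,g_i,\qquad\varepsilon=\Delta_u^{2i-1}\langle\mu_j,\mathbf{1}_u\rangle\big|_{u=0}.
\]

We claim that $\varepsilon$ is a unit. The number $\langle\mu_j,\mathbf{1}_u\rangle$ is the coefficient of $t^u$ in $\mu_j$ modulo $t^{2Q}-1$. Hence $\varepsilon$ is the coefficient of $t^{2Q-1}$, or equivalently of $X^{2Q-1}$, in the remainder of
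\[
t^{-1}(t^{-1}-1)^{2i-1}\mu_j(t)
\]
on division by $t^{2Q}-1$. Put $X=w_{\bar\chi}\xi$. By \eqref{eq: reduction}, this series is $w_{\bar\chi}^{2Q-1}$ times an integral series whose reduction is $\xi^{2i-1}(\xi^2+\xi)^j$, a monic polynomial of degree $2Q-1$. On the other hand, $w_{\bar\chi}^{-2Q}(t^{2Q}-1)$ is an integral monic polynomial in $\xi$ of degree $2Q$. The claim follows by Weierstrass division.

Thus $g_i\neq0$ and
\[
Qv(c)=hj-\ord_Qg_i.
\]
The relation \eqref{eq: c} also holds with $(i,\chi)$ and $(j,\bar\chi)$ interchanged and $c$ replaced by $1/c$. So $-Qv(c)=hi-\ord_Qg_j$, and \eqref{eq: twin g} follows. Finally, $B_j=-cB_i$ reads $\lambda_jC_j=-c\lambda_iC_i$, which gives \eqref{eq: twin C}.
\end{proof}

\section{Proof of the Non-vanishing Results}

\subsection{The Induction}

\begin{lem}\label{lem: ord g}
For $Q>j\geqslant1$, we have $\ord_Qg_j=\sigma(j)+2j-e(j)$.
\end{lem}

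\begin{proof}
Denote the right side by $\delta(j)$. We use induction on $j$. First let $Q=2^{h-1}$ be the least power of $2$ that exceeds $j$, and put $i=Q-j\leqslant j$. By \eqref{eq: twin g} and \eqref{eq: dig2},
\[
\ord_Qg_i+\ord_Qg_j=hQ=\delta(i)+\delta(j).
\]
Hence $\ord_Qg_j=\delta(j)$, directly if $i=j$, and by the induction hypothesis if $i<j$. It now follows from \eqref{eq: ord G} and \eqref{eq: dig1} that
\[
\ord_Q(g_j/G_{j-1})=2j+e(j)-1<2j+Q-1.
\]
By Corollary \ref{cor: zeros} (i) and Lemma \ref{lem: persist}, this order does not change when $Q$ is increased. Neither does $\ord_QG_{j-1}$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem: ord C}
For $Q>j\geqslant1$, we have $\ord_QC_j=\sigma(j)+D(j)-e(j)$.
\end{lem}

\begin{proof}
Suppose that $j$ is a power of $2$, so that $D(j)=0$ and $e(j)=j$. By Corollary \ref{cor: zeros} (ii) and \eqref{eq: ord G}, $\ord_QE_j=\sigma(j)$. As $\ord_Q(\lambda_j-1)=0$ and $\ord_Q(2-\lambda_j)=j$, Lemma \ref{lem: C} gives $\ord_QC_j=\sigma(j)-j$, as required.

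For the other $j$ we use induction. First let $Q=2^{h-1}$ be the least power of $2$ that exceeds $j$. Then $i=Q-j<j$. By \eqref{eq: twin C}, the induction hypothesis, Lemma \ref{lem: ord g}, and \eqref{eq: dig3},
\[
\ord_QC_j=D(i)-i+(h-1)j=\sigma(j)+D(j)-e(j).
\]
Since $D(j)\leqslant Q-1$ by Lemma \ref{lem: digits}, we have
\[
\ord_Q(C_j/G_j)=D(j)-e(j)<Q-1.
\]
By Corollary \ref{cor: zeros} (iii) and Lemma \ref{lem: persist} with $m=0$, this order does not change when $Q$ is increased. In view of \eqref{eq: ord G}, the proof is complete.
\end{proof}

\begin{remark}
For $s(j)=2$ the formula can be checked without the involution. In this case \eqref{eq: G}, \eqref{eq: E g}, and Lemma \ref{lem: C} give $C_j\sim G_j$, so that $\ord_QC_j=\sigma(j)$. This agrees with Lemma \ref{lem: ord C}, as $D(j)=e(j)$.
\end{remark}

\subsection{Conclusion}

By Lemma \ref{lem: newforms} and \eqref{eq: Mellin}, $L(1/2,f_i)$ is a non-zero multiple of $B_i(w_\chi)$. By Lemmas \ref{lem: eigen}, \ref{lem: C}, and \ref{lem: ord C}, we have $\ord_Q\lambda_i=i$ and
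\[
\ord_QB_i=Q+i+\sigma(i)+D(i)-e(i)\qquad(0<i<Q).
\]
This proves Theorem \ref{thm: valuation}. Since the right side is finite, Theorem \ref{thm: main} follows.

It remains to prove Corollary \ref{cor: rank}. There are $2^{m-3}$ even primitive characters modulo $2^m$, so Theorem \ref{thm: main} covers $2^{m-3}(2^{m-3}-1)$ newforms of level $2^m$. The genus of $X_1(2^n)$ is $(2+o(1))4^{n-3}$. Hence the number of all newforms in $S_2(\Gamma_1(2^n))$ is
\[
\big(2(1-1/4)^2+o(1)\big)4^{n-3}=(9/8+o(1))\,4^{n-3},
\]
and the first assertion follows.

The newforms covered by Theorem \ref{thm: main} form a union of Galois orbits. The abelian variety $A_f$ attached to such an orbit of level $2^m$ occurs in $J_1(2^n)$, up to isogeny, with multiplicity $n-m+1$. Its Hasse--Weil value $L(A_f,1)$ is the product of the central values over the orbit, so it is non-zero. Kato \cite[Corollary 14.3]{Ka} proved that a quotient $A$ of a modular Jacobian $J_1(N)$ with $L(A,1)\neq0$ has finitely many rational points. We may therefore take $A_n$ to be the product of these $A_f$, with their multiplicities. Its dimension is the sum in Corollary \ref{cor: rank}, which equals $(16/9+o(1))4^{n-3}$. This completes the proof.

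\end{document}
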